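\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cok}{Coker}

\begin{document}

\title[Vector bundles with $c_1 = O(n)$ on $\mathbb{P}^n$]{Globally generated
vector bundles with $c_1 = O(n)$ on $\mathbb{P}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every globally generated vector bundle on $\mathbb{P}^m$ is a
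direct summand of the restriction of a globally generated vector bundle on
$\mathbb{P}^n$ whose rank and first Chern class grow only linearly with $n$.
Apart from the obvious examples, slower growth of $c_1$ is impossible. We also
show that, for fixed $i \geq 1$, the least first Chern class of a globally
generated bundle on $\mathbb{P}^n$ with $\mathrm{H}^i_\ast \neq 0$ has order
$n$, whereas the homogeneous example has $c_1 = \binom{n-1}{i}$. Both results
come from the construction of vector bundles with a linear resolution of any
prescribed length whose Betti numbers are linear in $n$. The construction uses
abelian varieties of Picard number one which are close to a product of elliptic
curves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We determine, in this paper, how fast the first Chern class has to grow with
$n$ before globally generated vector bundles on $\p^n$ cease to be rare. The
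bundles with $c_1 \leq 3$ were classified by Sierra and Ugaglia \cite{su}.
Anghel, Coand\u{a} and Manolache treated $c_1 = 4$ in \cite{acm1} and completed
the case $c_1 = 5$ in \cite{acm2}. Their lists become very short when $n$
increases, which led them to propose a classification with $c_1$ bounded in
terms of $n$. They conjectured the answer for $c_1 < n$ in
\cite[Conjecture~0.3]{acm1} and raised the case $c_1 \leq n$ in \cite{acm2}.

It turns out that a linear bound is exactly the right scale for this problem:
\emph{every} globally generated bundle, on a projective space of \emph{any}
dimension, already occurs in the range $c_1 = O(n)$. For a globally generated
vector bundle $F$ on $\p^m$ and for $n > m$, let $\gamma_F(n)$ be the least
first Chern class of a globally generated vector bundle on $\p^n$ whose
restriction to a linear subspace $\p^m$ has $F$ as a direct summand. Our main
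result is the following.

\begin{thm}\label{T:main}
Let $F$ be a globally generated vector bundle on $\p^m$, $m \geq 2$.

\emph{(a)} There is a constant $C = C(F)$ with the following property. For
every $n > m$, there exists a globally generated vector bundle $E$ on $\p^n$
with
\[
c_1(E) \leq Cn\, ,\qquad \rk E \leq n + \h^0(F)\, ,
\]
such that $F$ is a direct summand of $E \vert \p^m$.

\emph{(b)} If $\tH^i(F^\vee) = 0$, $i = 0,\, 1$, then exactly one of the
following holds:
\begin{enumerate}
\item[(i)] $F \simeq A \oplus P(B)$, with $A$ and $B$ direct sums of ample line
bundles, and $\gamma_F(n) = c_1(F)$ for every $n > m$;
\item[(ii)] $n/2 < \gamma_F(n) \leq Cn$ for every $n > m$.
\end{enumerate}
\end{thm}

Here, as in \cite{acm1}, $P(E)$ stands for the dual of the kernel of
$\tH^0(E) \otimes \sco \ra E$. The vanishing assumed in (b) is the usual
normalization of the subject, and is recalled in Remark~\ref{R:p(e)}.

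Part (a) is a counterpart to the Babylonian tower theorem of Barth, Van de Ven,
Tyurin and Sato (see \cite{co2}), by which a bundle that extends to every
$\p^n$ splits. Coand\u{a} \cite{co1} showed that, if one allows a complementary
summand which is a sum of line bundles, the bundles that extend to every $\p^n$
are the cohomology bundles of three-term free monads. With an arbitrary
complementary summand, any $F$ can be extended by tensoring a resolution of $F$
with a Koszul complex, but this only gives $c_1 = O(n^m)$. The point of
Theorem~\ref{T:main} is that the exponent can be lowered to $1$ for all $m$.

A similar collapse takes place for intermediate cohomology. The standard
globally generated bundle on $\p^n$ with $\tH^i_\ast \neq 0$ is
$\Omega^i_{\p^n}(i+1)$, with $c_1 = \binom{n-1}{i}$. For $i \geq 2$ and $n$
large, this is very far from minimal.

\begin{thm}\label{T:coh}
Let $1 \leq i \leq n-2$. Every globally generated vector bundle on $\p^n$ with
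$\tH^i_\ast \neq 0$ has $c_1 > n/2$. There exists an indecomposable globally
generated vector bundle $E$ on $\p^n$, with
$\tH^0(E^\vee) = \tH^1(E^\vee) = 0$, such that
\[
\tH^i(E(-i-1)) \neq 0\quad \text{and}\quad
c_1(E) \leq 2^{i-1}(i+1)\,(i+2)!\,(n+2)\, .
\]
\end{thm}

Both theorems are deduced from the next one. Its Betti numbers should be
compared with the Betti numbers $\binom{n+1}{j}$ of the Koszul complex.

\begin{thm}\label{T:linear}
For any $g \geq 1$ and $n \geq 0$ there exists an exact sequence on $\p^n$
\begin{equation}\label{E:linear}
0 \lra b_0\sco(-g) \lra b_1\sco(-g+1) \lra \cdots \lra b_g\sco \lra G \lra 0\, ,
\end{equation}
with $G$ a vector bundle and
\[
b_j = 2^{g-1}\binom{g}{j}(j+1)^g\,(n+2)\, ,\quad j = 0, \ldots , g\, .
\]
\end{thm}

Resolutions of linear size are classical in lengths $1$ and $2$: they are given
by Steiner bundles and by the bundles of Vetter \cite{ve} and Tango \cite{ta}.
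We know of no earlier examples in length $g \geq 3$. Lower bounds linear in $n$
for related complexes appear in Lazarsfeld and Popa \cite{lp} and in Yang
\cite{ya}.

The proof of Theorem~\ref{T:linear} takes global sections in a linear family of
Koszul complexes on an auxiliary variety. This device was used by Eisenbud and
Schreyer \cite{es} on products of projective spaces. The closest precedent is
the case of a K3 surface of Picard number one, on which the sections of a
suitable Lazarsfeld--Mukai bundle vanish only in codimension $2$; see Kemeny
\cite{ke}, Aprodu, Farkas, Raicu and Weyman \cite{afrw}, and Rathmann
\cite{ra}, who relates this to the Tango bundle.

What we add is a replacement for the K3 surface in every dimension $g$: an
abelian variety with a line bundle $L$ such that \emph{each} curve imposes at
least about $2^{1-g}\h^0(L)$ conditions on $\vert L \vert$. On a product of
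elliptic curves, polarized with large degree on the first factor, this holds
for the curves dominating that factor and fails for the other ones. A small
deformation destroys the latter curves and preserves the estimate for the
former. Proving properties of general abelian varieties by specialization is,
of course, a familiar technique (see, for example, \cite{dhs}). The dimension
count that we use afterwards, adding one equation at a time, is of the kind
found in Tseng \cite{ts}.

\vskip2mm

Section~\ref{S:prelim} collects some elementary reductions. In
Section~\ref{S:small} we treat the range $c_1 \leq n/2$, which yields the lower
bounds. This is a direct application of the Griffiths vanishing theorem,
included in order to make the paper self-contained.
Section~\ref{S:linear} contains the main construction and the proofs of
Theorems~\ref{T:linear} and~\ref{T:coh}. Theorem~\ref{T:main} is proven in
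Section~\ref{S:general}. The facts we need about abelian varieties are gathered
in Appendix~\ref{A:theta}.

\vskip2mm

Our results give orders of growth, not optimal constants. In particular, we
prove neither \cite[Conjecture~0.3]{acm1} nor a classification for
$c_1 \leq n$. The Betti numbers in Theorem~\ref{T:linear} have to grow at least
exponentially with $g$ (Prop.~\ref{P:fibonacci}). We do not know whether, for
$n$ large, the constant in Theorem~\ref{T:main} can be chosen to depend only on
$m$.

\vskip5mm

\noindent
{\bf Notation.}\quad (i) The base field $k$ is algebraically closed, of
characteristic $0$.

(ii) $\p^n = \p(V)$ is the space of lines in an $(n+1)$-dimensional vector
space $V$. Its homogeneous coordinate ring is $S$, with irrelevant ideal $S_+$.

(iii) We write $bE$ for the direct sum of $b$ copies of $E$, $E^\vee$ for the
dual of $E$, and $E_Y$ for its restriction to a subvariety $Y$. We put
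$\tH^i_\ast(E) := \bigoplus_l \tH^i(E(l))$ and $\h^i := \dim \tH^i$. Chern
classes on $\p^n$ are regarded as integers.

(iv) If $T^\bullet$ is a complex of vector bundles and $z$ a closed point,
$T^\bullet(z)$ is the complex of fibres at $z$.

\section{Preliminaries}\label{S:prelim}

We record, in this section, the properties of $P(E)$ that we use, and we show
that the rank of $E$ in Theorem~\ref{T:main} takes care of itself once $c_1$ is
bounded.

\begin{remark}\label{R:p(e)}
Let $E$ be a globally generated vector bundle on $\p^n$, $n \geq 2$. The
following facts can be found in \cite[Section~1]{acm1} or
\cite[Section~1]{acm2}.

(a) $P(E)$ is globally generated, $c_1(P(E)) = c_1(E)$ and
$\tH^i(P(E)^\vee) = 0$, $i = 0,\, 1$. If $\tH^i(E^\vee) = 0$, $i = 0,\, 1$,
then $P(P(E)) \simeq E$.

(b) One can write $E \simeq E' \oplus t\sco$, with an exact sequence
\[
0 \lra s\sco \lra \widetilde{E} \lra E' \lra 0
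\]
in which $\widetilde E$ is a globally generated vector bundle with
$\tH^i(\widetilde{E}^\vee) = 0$, $i = 0,\, 1$.

The sequence $0 \ra P(E)^\vee \ra \tH^0(E) \otimes \sco \ra E \ra 0$ and Serre
duality also give
\begin{equation}\label{E:duality}
\tH^i(E(l)) \simeq \tH^{n-1-i}(P(E)(-l-n-1))^\vee\, ,\quad 1 \leq i \leq n-2\, .
\end{equation}
\end{remark}

\begin{lemma}\label{L:fibres}
Let $T^\bullet$ be a bounded complex of vector bundles on $\p^n$ such that
$T^\bullet(z)$ is exact in negative degrees for every point $z$. Then
$E := \Cok(T^{-1} \ra T^0)$ is a vector bundle, and
$\cdots \ra T^{-1} \ra T^0 \ra E \ra 0$ is exact.
\end{lemma}

\begin{proof}
Let $T^{-s}$ be the first non-zero term and assume that $s \geq 1$. The map
$T^{-s} \ra T^{-s+1}$ is injective on fibres, hence it is the inclusion of a
subbundle. Replace $T^{-s}$ by $0$ and $T^{-s+1}$ by the quotient, and use
induction on $s$.
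\end{proof}

\begin{lemma}\label{L:summand}
Let $E$ be a globally generated vector bundle on $\p^n$, let
$\Pi \subset \p^n$ be a linear subspace of dimension $\geq 2$, and let $F$ be a
direct summand of $E_\Pi$.

\emph{(a)} There is a globally generated vector bundle $E''$ on $\p^n$, with
$c_1(E'') = c_1(E)$ and $\rk E'' \leq n + \h^0(F)$, such that $F$ is a direct
summand of $E''_\Pi$.

\emph{(b)} If $\tH^i(F^\vee) = 0$, $i = 0,\, 1$, then $F$ is a direct summand
of $\widetilde{E}_\Pi$.
\end{lemma}

\begin{proof}
Choose $\iota \colon F \ra E_\Pi$ and $\pi \colon E_\Pi \ra F$ with
$\pi\iota = \mathrm{id}$.

(a) We may assume that $s := \rk E - n - \h^0(F)$ is positive. Let $W$ be the
kernel of the map $\tH^0(E) \ra \tH^0(F)$ induced by $\pi$. The sections in $W$
vanishing at a given point form a subspace of $W$ of codimension at least
$\rk E - \h^0(F)$. Hence the closed cone of the sections in $W$ that vanish
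somewhere has codimension at least $s$, and some $s$-dimensional subspace
$W_0 \subset W$ meets this cone only at $0$. The quotient
$E'' := E/(W_0 \otimes \sco)$ is locally free, and $\pi$ factors through
$E''_\Pi$.

(b) Since $\tH^0(F^\vee) = 0$, the image of $\iota$ lies in $E'_\Pi$. Since
$\tH^1(F^\vee) = 0$, $\iota$ lifts to $\widetilde{E}_\Pi$. The composite map
$\widetilde{E}_\Pi \ra E_\Pi \ra F$ is a left inverse of this lift.
\end{proof}

\section{The case $c_1 \leq n/2$ on $\p^n$}\label{S:small}

We show here that only the obvious bundles occur for $c_1 \leq n/2$. We use two
classical results.

The first is the Griffiths vanishing theorem \cite[\S 7.3.A]{la}: if $E$ is
globally generated and $L$ is an ample line bundle on a smooth projective
variety $X$, then $\tH^i(\omega_X \otimes E \otimes \det E \otimes L) = 0$ for
$i > 0$.

The second is the bound on the height of an ideal of maximal minors \cite{en}.
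It implies that if $L \ra L' \neq 0$ is an epimorphism between direct sums of
line bundles on $\p^n$, with matrix entries in $S_+$, then its kernel has rank
at least $n$.

\begin{lemma}\label{L:griffiths}
If $E$ is a globally generated vector bundle on $\p^n$ with $c_1 \leq n/2$,
then $\tH^i_\ast(E) = 0$ for $1 \leq i \leq n-2$.
\end{lemma}

\begin{proof}
By Griffiths' theorem, $E(l)$ and $P(E)(l)$ have no higher cohomology for
$l \geq c_1 - n$. By \eqref{E:duality}, the assertion about $P(E)$ gives
$\tH^i(E(l)) = 0$ for $l \leq -c_1 - 1$. Since $c_1 - n \leq -c_1$, these two
ranges cover all integers $l$.
\end{proof}

\begin{prop}\label{P:small}
Let $E$ be a globally generated vector bundle on $\p^n$, $n \geq 2$, with
$c_1 \leq n/2$ and $\tH^i(E^\vee) = 0$, $i = 0,\, 1$. Then
$E \simeq A \oplus P(B)$, with $A$ and $B$ direct sums of ample line bundles.
\end{prop}

\begin{proof}
By Lemma~\ref{L:griffiths}, the $S$-module $\tH^0_\ast(E)$ has depth at least
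$n$. Sheafifying its minimal free resolution, one gets an exact sequence
\[
0 \lra L_1 \lra L_0 \lra E \lra 0\, ,
\]
in which the first map has entries in $S_+$ and the second is surjective on
global sections. Write $L_j = L_j^- \oplus L_j^0 \oplus L_j^+$ according to the
sign of the degrees of the summands. Fix a line $\ell \subset \p^n$. Since $E$
is globally generated, $c_1 = \h^0(E_\ell(-1))$.

\vskip2mm

\noindent
{\bf Claim 1.}\quad $L_0^- = 0$.

\vskip2mm

\noindent
\emph{Indeed}, $L_0^0 \oplus L_0^+ \ra E$ is surjective, hence so is
$L_1 \ra L_0^-$. For degree reasons, $L_1^- \ra L_0^-$ is then surjective. If
$L_0^- \neq 0$, the kernel $K$ of this map has rank at least $n$. Being
contained in $L_1^-$, it splits on $\ell$ into line bundles of negative degree.
The exact sequence
\[
\tH^0(E_\ell(-1)) \lra \tH^1(L_{1,\ell}(-1)) \lra \tH^1(L_{0,\ell}(-1))
\]
gives $c_1 \geq c_1(L_0^-) - c_1(L_1^-) = -c_1(K) \geq n$, a contradiction.

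\vskip2mm

\noindent
{\bf Claim 2.}\quad $L_1^+ = 0$.

\vskip2mm

\noindent
\emph{Indeed}, $L_1^+$ is a subbundle of $L_0^+$. If $L_1^+ \neq 0$, the
quotient $N$ has rank at least $n$, as one sees by dualizing, and it splits on
$\ell$ into line bundles of positive degree. The exact sequence
\[
0 \lra \tH^0(L_{1,\ell}(-1)) \lra \tH^0(L_{0,\ell}(-1)) \lra \tH^0(E_\ell(-1))
\]
gives $c_1 \geq c_1(L_0^+) - c_1(L_1^+) = c_1(N) \geq n$, again a
contradiction.

\vskip2mm

Now, the hypothesis on $E^\vee$ says that
$\tH^0(L_0^\vee) \ra \tH^0(L_1^\vee)$ is bijective. By Claim~1, the source is
$\tH^0((L_0^0)^\vee)$. Since $L_1^0 \ra L_0^0$ is zero, it follows that
$L_1^0 = 0$. Put $A := L_0^+$ and $B := L_1^\vee$. Then $E^\vee$ is the kernel
of a map
\[
A^\vee \oplus (\tH^0(B) \otimes \sco) \lra B
\]
whose second component is the evaluation map. The first component factors
through the second one, because
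$\tH^0(B) \otimes \tH^0(\sco(a)) \ra \tH^0(B(a))$ is onto for $a \geq 1$. Hence
$E^\vee \simeq A^\vee \oplus P(B)^\vee$.
\end{proof}

\section{The case of linear resolutions}\label{S:linear}

We construct, in this section, the complexes of Theorem~\ref{T:linear}. The
geometric input is the following result, in whose proof we use the notation of
Appendix~\ref{A:theta}.

\begin{prop}\label{P:span}
Let $g \geq 1$ and $N \geq 2$. There exist a complex abelian variety $X$ of
dimension $g$ and an ample line bundle $L$ on $X$, with $\h^0(L) = 2^{g-1}N$,
such that the restriction map $\tH^0(X,L) \ra \tH^0(Z, L_Z)$ has rank at least
$N-1$ for every integral curve $Z \subset X$.
\end{prop}

\begin{proof}
Consider the pairs $(X_\tau , L_\tau)$, $\tau \in \mathfrak{H}_g$, associated
to $\Delta := \mathrm{diag}(N, 2, \ldots , 2)$. The real coordinates $(x,y)$
define a smooth map
\[
p \colon X_\tau \lra (\R/\z)^2\, ,\qquad
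[\tau x + \Delta y] \longmapsto (x_1 , y_1)\, ,
\]
which is not holomorphic in general. Fix a diagonal matrix
$\tau_0 \in \mathfrak{H}_g$ and distinct points $e_1 , \ldots , e_{N-1}$ of
$(\R/\z)^2$.

\vskip2mm

\noindent
{\bf Claim 1.}\quad \emph{There is an open neighbourhood $U$ of $\tau_0$ such
that, for $\tau \in U$, any points $z_1 , \ldots , z_{N-1}$ of $X_\tau$ with
$p(z_a) = e_a$ impose independent conditions on $\tH^0(L_\tau)$.}

\vskip2mm

\noindent
\emph{Indeed}, assume, firstly, that $\tau = \tau_0$. Then
$X_{\tau_0} = Y \times Y'$ and $L_{\tau_0} = M \boxtimes M'$, where $M$ has
degree $N$ on the elliptic curve $Y$, and $M'$ is an exterior product of line
bundles of degree $2$ on elliptic curves. The map $p$ is the projection onto
$Y$, so that $z_a = (e_a , z_a')$.

The line bundle $M(-e_1 - \cdots - e_{N-1})$ has degree $1$, hence no $\tH^1$.
Thus the points $e_a$ impose independent conditions on $\tH^0(M)$. Since $M'$
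is globally generated, it has a section $\sigma$ vanishing at none of the
$z_a'$. The points $z_a$ then impose independent conditions on
$\tH^0(M) \otimes \sigma$.

Next, let $K_a$ be the compact set of the points $(x,y) \in [0,1]^{2g}$ with
$(x_1 , y_1) \equiv e_a$. For $\tau \in \mathfrak{H}_g$ and
$(x^{(a)} , y^{(a)}) \in K_a$, consider the matrix
\[
\bigl(\, \theta_c(\tau x^{(a)} + \Delta y^{(a)} , \tau)\, \bigr)_{a,c}\, .
\]
It is a continuous function on $\mathfrak{H}_g \times \prod_a K_a$, and we have
just seen that it has rank $N-1$ at each point of
$\{\tau_0\} \times \prod_a K_a$. By compactness, it has rank $N-1$ on
$U \times \prod_a K_a$ for some neighbourhood $U$ of $\tau_0$.

\vskip2mm

By Lemma~\ref{L:general}, one can choose $\tau \in U$ such that the class of
every curve on $X_\tau$ is a non-zero multiple of $\omega^{g-1}$, where
$\omega = N\,dx_1 \wedge dy_1 + 2\sum_{j \geq 2}dx_j \wedge dy_j$. Put
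$X := X_\tau$ and $L := L_\tau$.

\vskip2mm

\noindent
{\bf Claim 2.}\quad \emph{Every integral curve $Z \subset X$ satisfies
$p(Z) = (\R/\z)^2$.}

\vskip2mm

\noindent
\emph{Indeed}, if $[Z] = \lambda\,\omega^{g-1}$, then the map from the
normalization of $Z$ to $(\R/\z)^2$ has degree
\[
\int_Z dx_1 \wedge dy_1 = \lambda \int_X \omega^{g-1} \wedge dx_1 \wedge dy_1
\neq 0\, .
\]
A map of non-zero degree between closed connected oriented surfaces is
surjective.

\vskip2mm

By Claim~2, the curve $Z$ contains points $z_a$ with $p(z_a) = e_a$,
$a = 1, \ldots , N-1$. One concludes by Claim~1.
\end{proof}

For $f = (f_1 , \ldots , f_g) \in \tH^0(gL)$, let $Z(f) \subset X$ be the
scheme of common zeros of the $f_j$. It is finite for general $f$. We need a
large vector space of sections for which it is \emph{always} finite.

\begin{lemma}\label{L:regular}
With the notation of Prop.~\emph{\ref{P:span}}, there is a vector subspace
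$V \subset \tH^0(gL)$ of dimension $N-1$ such that $Z(f)$ is finite for every
$f \in V \setminus \{0\}$.
\end{lemma}

\begin{proof}
By semicontinuity of fibre dimension, $\Sigma := \{f : \dim Z(f) \geq 1\}$ is a
closed cone in $\tH^0(gL)$. It suffices to show that it has codimension at
least $N-1$, since a general subspace of dimension $N-1$ then meets it only at
$0$.

Let $Z_j$ be the set of common zeros of $f_1 , \ldots , f_j$, with $Z_0 := X$.
Consider, for $1 \leq j \leq g$, the constructible set
\[
\Sigma_j := \{ f : \dim Z_{j-1} = \dim Z_j = g-j+1 \}\, .
\]
If $f \in \Sigma$ and $j$ is the least index with $\dim Z_j > g-j$, then
$f \in \Sigma_j$. Hence $\Sigma \subset \bigcup_j \Sigma_j$.

Fix all the $f_i$ with $i \neq j$. If $f \in \Sigma_j$, then $f_j$ vanishes on
one of the finitely many irreducible components of $Z_{j-1}$ of dimension
$g-j+1 \geq 1$. Each of these components contains a curve. By
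Prop.~\ref{P:span}, $f_j$ therefore belongs to a finite union of subspaces of
$\tH^0(L)$ of codimension at least $N-1$. It follows that $\Sigma_j$ has
codimension at least $N-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{T:linear}}]
Assume, firstly, that $k = \C$. Take $N := n+2$, and let $X$, $L$ and $V$ be as
above, so that $\p(V) = \p^n$. Put
\[
M^j := \textstyle\bigwedge^j \C^g \otimes \tH^0(X , L^{j+1})\, ,\quad
j = 0, \ldots , g\, .
\]
Then $\dim M^j = \binom{g}{j}(j+1)^g\, \h^0(L) = b_j$.

Let $f \in V \setminus \{0\}$. Since $Z(f)$ is finite, $f$ is a regular section
of the rank $g$ bundle $gL$. Hence the twisted Koszul complex
\[
0 \lra L \xrightarrow{f \wedge} \C^g \otimes L^2 \xrightarrow{f \wedge} \cdots
\xrightarrow{f \wedge} \textstyle\bigwedge^g \C^g \otimes L^{g+1} \lra
L^{g+1} \otimes \sco_{Z(f)} \lra 0
\]
is exact. None of its terms has higher cohomology, so it remains exact after
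taking global sections. In particular,
\begin{equation}\label{E:fibre}
0 \lra M^0 \xrightarrow{f \wedge} M^1 \xrightarrow{f \wedge} \cdots
\xrightarrow{f \wedge} M^g
\end{equation}
is exact. These maps depend linearly on $f$. They define a complex on $\p(V)$
with terms $M^j \otimes \sco(j-g)$, whose fibre at $[f]$ is \eqref{E:fibre}.
Lemma~\ref{L:fibres} gives the sequence \eqref{E:linear}.

Finally, consider the $g$-tuples of matrices of linear forms of the prescribed
sizes. Forming a complex is a closed condition on them. Among complexes,
exactness of \eqref{E:fibre} at every point of $\p^n$ is an open condition.
Both conditions are defined over $\Q$. The resulting $\Q$-scheme of finite type
has a complex point, hence it has a point over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{T:coh}}]
The first assertion is Lemma~\ref{L:griffiths}. For the second one, apply
Theorem~\ref{T:linear} with $g := i+1 \leq n-1$. The bundle $G$ is globally
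generated. Put $h := 2^{g-1}(n+2)$. The $(g-1)$-st finite difference of $t^g$
is $g!\,(t + \frac{g-1}{2})$, hence
\begin{align*}
c_1(G) &= \sum_{j=0}^{g-1}(-1)^{g-1-j}(g-j)b_j
= gh\sum_{j=0}^{g-1}(-1)^{g-1-j}\binom{g-1}{j}(j+1)^g\\
&= \frac{g\,(g+1)!}{2}\,h = 2^{i-1}(i+1)\,(i+2)!\,(n+2)\, .
\end{align*}
Twist \eqref{E:linear} by $\sco(g-n-1)$. The terms of the resolution become
$b_j\sco(j-n-1)$, and those with $j \geq 1$ have no cohomology. It follows that
\[
\tH^{n-g}(G(g-n-1)) \simeq \tH^n(b_0\sco(-n-1)) \neq 0\, .
\]
By \eqref{E:duality}, $\tH^i(P(G)(-i-1)) \neq 0$. Let $E$ be an indecomposable
direct summand of $P(G)$ with $\tH^i(E(-i-1)) \neq 0$. By
Remark~\ref{R:p(e)}(a), $E$ is globally generated,
$\tH^0(E^\vee) = \tH^1(E^\vee) = 0$, and $c_1(E) \leq c_1(G)$.
\end{proof}

\begin{remark}\label{R:uniform}
The maps in \eqref{E:linear} are matrices of linear forms of constant rank and
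of size $O(n)$. For $1 \leq j < g \leq n$, the image of
$b_j\sco \ra b_{j+1}\sco(1)$ is a quotient of a trivial bundle and a subbundle
of $b_{j+1}\sco(1)$. It is thus a uniform bundle of rank $O(n)$ and of
splitting type $(1, \ldots , 1, 0, \ldots , 0)$. The computation above shows
that it has $\tH^{n-j}_\ast \neq 0$.
\end{remark}

The last result of the section shows that an exponential dependence on $g$
cannot be avoided in Theorem~\ref{T:linear}. It is not used in the sequel.

\begin{prop}\label{P:fibonacci}
Consider any exact sequence of the form \eqref{E:linear} on $\p^n$, with $G$ a
vector bundle, $b_0 \neq 0$ and $2 \leq g \leq n$. Then
\[
b_j \geq \binom{g-j+1}{j-1}(n+2-g)\, ,\quad j = 2, \ldots , g\, .
\]
\end{prop}

\begin{proof}
Say that a finite dimensional graded module $M = \bigoplus_{j \geq 0}M^j$ over
$\bigwedge V$ is \emph{$g$-exact} if, for each $v \in V \setminus \{0\}$, the
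complex $(M , v)$ has no cohomology in degrees $< g$. The fibres of
\eqref{E:linear} define a $g$-exact module with $\dim M^j = b_j$.

\vskip2mm

\noindent
{\bf Claim.}\quad \emph{If $M$ is $g$-exact and $v \neq 0$, then
$\overline{M} := M/vM$ is $(g-1)$-exact over $\bigwedge (V/kv)$, and
$\dim M^j = \dim \overline{M}{}^j + \dim \overline{M}{}^{j-1}$ for $j \leq g$.}

\vskip2mm

\noindent
\emph{Indeed}, $vM^{j-1} \simeq \overline{M}{}^{j-1}$ for $j \leq g$, whence
the second assertion. Let $w \notin kv$ and $j \leq g-2$, and let $H$ be the
cohomology of $(\overline{M} , w)$ in degree $j$. An element of $H$ is
represented by some $a \in M^j$ with $wa = vb$, where $b$ is unique modulo
$vM^{j-1}$. Since $vwb = 0$ and $j+1 < g$, one has $wb \in vM^j$. If
$a = va' + wa''$, one can take $b = -wa'$. Thus $[a] \mapsto [b]$ is a well
defined endomorphism of $H$.

If $H \neq 0$, choose an eigenvector $[a]$, so that
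$b = \lambda a + va' + wa''$. Then $(w - \lambda v)(a + va'') = 0$. Hence
$a + va'' \in (w - \lambda v)M^{j-1}$ and $[a] = 0$, a contradiction.

\vskip2mm

Apply the claim $s := g-j+1$ times. One gets a $(j-1)$-exact module $M'$ in
$n+1-s$ variables, with $M'^{\,0} = M^0 \neq 0$ and
\[
b_j = \sum_t \binom{s}{t}\dim M'^{\,j-t} \geq \binom{s}{j-1}\dim M'^{\,1}\, .
\]
If $0 \neq a \in M'^{\,0}$, the map $v \mapsto va$ is injective, because
$j - 1 \geq 1$. Hence $\dim M'^{\,1} \geq n+1-s \geq n+2-g$.
\end{proof}

\section{The general case}\label{S:general}

We now extend an arbitrary globally generated bundle $F$. The idea is to tensor
a resolution of $F$ with a complex, in the new variables, which is exact for
long enough when these variables do not all vanish. Theorem~\ref{T:linear}
provides such a complex, of linear size.

\begin{proof}[Proof of Theorem~\emph{\ref{T:main}}]
(a) Denote the coordinates on $\p^n$ by $x = (x_0 , \ldots , x_m)$ and
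$y = (y_1 , \ldots , y_{n-m})$, and identify $\p^m$ with $\Pi := \{y = 0\}$.

The $k[x]$-submodule of $\tH^0_\ast(F)$ generated by $\tH^0(F)$ has positive
depth, and its associated sheaf is $F$. It has a graded free resolution of
length at most $m$, starting with $\tH^0(F) \otimes k[x]$. The matrices of this
resolution define a complex of direct sums of line bundles on $\p^n$:
\[
R^\bullet \colon \quad 0 \lra R^{-m} \lra \cdots \lra R^{-1} \lra
R^0 = \h^0(F)\sco \lra 0\, .
\]
Its restriction to $\Pi$ is a resolution of the vector bundle $F$. Therefore,
if $x \neq 0$, the fibre $R^\bullet(x,y)$ has cohomology only in degree $0$.
Choose an integer $D \geq 1$ such that $R^{-j}(Dj)$ is globally generated for
$j = 0, \ldots , m$. The resolution and $D$ are chosen independently of $n$.

Apply Theorem~\ref{T:linear}, with $g = m$, to the space $\p^{n-m-1}$ with
coordinates $y$, and substitute $y_i^D$ for $y_i$ in the matrices. One gets a
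complex on $\p^n$
\[
Q^\bullet \colon \quad 0 \lra b_0\sco \lra b_1\sco(D) \lra \cdots \lra
b_m\sco(mD) \lra 0\, ,
\]
placed in degrees $0, \ldots , m$, where
\begin{equation}\label{E:bj}
b_j = 2^{m-1}\binom{m}{j}(j+1)^m\,(n-m+1)\, .
\end{equation}
If $y \neq 0$, the fibre $Q^\bullet(x,y)$ has cohomology only in degree $m$.
The differentials of $Q^\bullet$ vanish on $\Pi$. Put
\[
T^\bullet := R^\bullet \otimes Q^\bullet\, ,\qquad
E := \Cok(T^{-1} \ra T^0)\, .
\]

\vskip2mm

\noindent
{\bf Claim 1.}\quad \emph{$E$ is a globally generated vector bundle, with
$c_1(E) \leq Cn$ for some $C$ independent of $n$.}

\vskip2mm

\noindent
\emph{Indeed}, at any point $(x,y)$ of $\p^n$, the cohomology of
$T^\bullet(x,y)$ is the tensor product of the cohomologies of $R^\bullet(x,y)$
and $Q^\bullet(x,y)$. If $x \neq 0$, the first factor lies in degree $0$ and
the second in degrees $\geq 0$. If $y \neq 0$, the first factor lies in degrees
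$\geq -m$ and the second in degree $m$. In both cases $T^\bullet(x,y)$ is exact
in negative degrees.

By Lemma~\ref{L:fibres}, $E$ is a vector bundle with resolution $T^{\leq 0}$.
It is globally generated because it is a quotient of
$T^0 = \bigoplus_j b_jR^{-j}(Dj)$. Moreover,
\[
c_1(E) = \sum_{0 \leq j \leq s \leq m}(-1)^{s-j}\, b_j\, c_1(R^{-s}(Dj))\, .
\]
By \eqref{E:bj}, this is the product of $n-m+1$ and of an integer independent
of $n$.

\vskip2mm

\noindent
{\bf Claim 2.}\quad \emph{$F$ is a direct summand of $E_\Pi$.}

\vskip2mm

\noindent
\emph{Indeed}, the differentials of $Q^\bullet_\Pi$ are zero, so the complex
$T^\bullet_\Pi$ is the direct sum of the complexes
$R^\bullet_\Pi \otimes Q^j_\Pi$, each shifted by $j$. Cokernels commute with
restriction. Hence the summand with $j = 0$ contributes to $E_\Pi$ the direct
summand $b_0\Cok(R^{-1}_\Pi \ra R^0_\Pi) = b_0F$.

\vskip2mm

The bound on the rank is now obtained from Lemma~\ref{L:summand}(a).

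\vskip2mm

(b) We distinguish two cases.

\vskip2mm

\noindent
{\bf Case 1.}\quad \emph{$F \simeq A \oplus P(B)$, with $A$ and $B$ direct sums
of ample line bundles.}

\vskip2mm

\noindent
Let $\widehat A$ and $\widehat B$ be the direct sums of line bundles on $\p^n$
restricting to $A$ and $B$. Since $\tH^0(\widehat B) \ra \tH^0(B)$ is
surjective, $P(\widehat B)_\Pi$ is the direct sum of $P(B)$ and of a trivial
bundle. The bundle $\widehat{A} \oplus P(\widehat B)$ thus shows that
$\gamma_F(n) \leq c_1(F)$. The opposite inequality holds because a complement
of $F$ in a globally generated bundle has $c_1 \geq 0$.

\vskip2mm

\noindent
{\bf Case 2.}\quad \emph{$F$ is not of this form.}

\vskip2mm

\noindent
The upper bound in (ii) is part (a). Assume, by contradiction, that $F$ is a
direct summand of $E_\Pi$, for some globally generated $E$ on $\p^n$ with
$c_1(E) \leq n/2$. By Lemma~\ref{L:summand}(b), we may replace $E$ by
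$\widetilde E$. By Prop.~\ref{P:small}, $E_\Pi$ is then a direct sum of bundles
of the form $\sco_\Pi$, $\sco_\Pi(a)$ and $P(\sco_\Pi(b))$, with
$a,\, b \geq 1$.

These bundles are indecomposable. For $P(\sco_\Pi(b))$ this follows from
Remark~\ref{R:p(e)}(a): applying $P$ to a non-trivial decomposition would
decompose $\sco_\Pi(b)$. By the Krull--Schmidt theorem, $F$ is a direct sum of
some of these bundles, and $\sco_\Pi$ does not occur because
$\tH^0(F^\vee) = 0$. This contradicts the hypothesis of Case~2.

\vskip2mm

Finally, (i) and (ii) exclude each other, as one sees by taking $n$ large.
\end{proof}

\appendix
\section{Overview of the abelian varieties used in
Section~\ref{S:linear}}\label{A:theta}

We recall some standard facts about theta functions, for which we refer to
\cite[Chapters~3 and~8]{bl}, and we prove the genericity statement used in
Prop.~\ref{P:span}.

Let $\mathfrak{H}_g$ be the space of symmetric complex $g \times g$ matrices
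with positive definite imaginary part. Let
$\Delta = \mathrm{diag}(d_1 , \ldots , d_g)$, with the $d_j$ positive integers.
For $\tau \in \mathfrak{H}_g$, put
\[
X_\tau := \C^g/(\tau\z^g + \Delta\z^g)\, .
\]
Writing $z = \tau x + \Delta y$, with $x,\, y \in \R^g$, identifies $X_\tau$
with $(\R/\z)^{2g}$ as a real manifold. The series
\[
\theta_c(z , \tau) := \sum_{u \in c + \z^g}
\exp\bigl(\pi i\, {}^tu\tau u + 2\pi i\, {}^tuz\bigr)\, ,\qquad
c \in \Delta^{-1}\z^g/\z^g\, ,
\]
are holomorphic in $(z , \tau)$. For fixed $\tau$, they form a basis of the
space of sections of an ample line bundle $L_\tau$ on $X_\tau$. For
$j \geq 1$, one has
\[
\h^0(L_\tau^j) = j^g\, d_1 \cdots d_g\, ,\qquad
\tH^i(L_\tau^j) = 0 \ \text{ for } i > 0\, .
\]
If $\tau$ is diagonal, $X_\tau$ is a product of elliptic curves and $L_\tau$ is
an exterior product of line bundles of degrees $d_1 , \ldots , d_g$. Put
$\omega := \sum_j d_j\, dx_j \wedge dy_j$.

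\begin{lemma}\label{L:general}
For $\tau$ in a dense subset of $\mathfrak{H}_g$, the class of every curve on
$X_\tau$ is a non-zero rational multiple of $\omega^{g-1}$.
\end{lemma}

\begin{proof}
We may assume that $g \geq 2$. In the coordinates $(x , \Delta y)$, a class in
$\tH^2(X_\tau , \Q)$ is represented by a rational skew-symmetric matrix
$\left(\begin{smallmatrix} \alpha & \beta\\ -{}^t\beta & \gamma
\end{smallmatrix}\right)$. It has type $(1,1)$ if and only if it vanishes on
the complex subspace $\{dz = 0\} = \{(v , -\tau v) : v \in \C^g\}$, that is, if
and only if
\[
\alpha - \beta\tau + \tau\,{}^t\beta + \tau\gamma\tau = 0\, .
\]
Suppose that this holds identically in $\tau$. Separating homogeneous parts,
one gets $\alpha = \gamma = 0$, and one finds that $\beta$ is symmetric and
commutes with all symmetric matrices. Thus $\beta$ is scalar and the class is a
multiple of $\omega$.

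Consequently, for $\tau$ outside a countable union of proper algebraic subsets,
the rational $(1,1)$-classes on $X_\tau$ are the multiples of $\omega$. Such
$\tau$ are dense. For them, $\omega$ is proportional to $c_1(L_\tau)$. By the
hard Lefschetz theorem, multiplication by $\omega^{g-2}$ is an isomorphism from
$\tH^2(X_\tau , \Q)$ to $\tH^{2g-2}(X_\tau , \Q)$, compatible with the Hodge
decompositions. Hence the class of a curve is a multiple of $\omega^{g-1}$. It
is non-zero because $L_\tau$ has positive degree on the curve.
\end{proof}

\end{document}
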